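# Sharp bounds for Löwner functions: the outer integral ratio and the height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Tsiutsiurupa bounded both the height and the normalized integral of the Löwner function of a log-concave function on $\mathbb R^d$ by a factor $e^d$. We replace the factor in the integral bound by a constant smaller than $1.53$. For the Li–Schütt–Werner Löwner function we find the best constant in every dimension, and the only extremizers are multiples of indicators of simplices. For the Löwner $s$-functions with $s\ge1$ the best constant is $1$, and the only extremizers are exponentials on simplicial cones. We also find the optimal height bound for every radial profile. The main tool is a reverse Brascamp–Lieb type inequality for hyperplane sections.

## 1. Introduction

A function $f:\mathbb R^d\to[0,\infty)$ is *proper* if it is log-concave, upper semicontinuous, and $0<\int f<\infty$. Its *positions* are the functions $\alpha f(Ax+b)$ with $\alpha>0$, $A\in GL(d)$ and $b\in\mathbb R^d$.

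A *profile* is a lower semicontinuous convex function $\psi:[0,\infty)\to[0,\infty]$ with $\psi(0)=0$ and
$$\lambda_\psi:=\int_{\mathbb R^d}e^{-\psi(|x|)}\,dx\in(0,\infty).$$
A *$\psi$-majorant* of $f$ is a function $\alpha e^{-\psi(|Ax+b|)}\ge f$. A *Löwner function* $L$ of $f$ is a $\psi$-majorant of least integral. It exists whenever some $\psi$-majorant does [IT, Corollary 3.1]. Put
$$R_\psi(f)=\frac{\int L}{\lambda_\psi\int f}=\min\frac{\alpha}{|\det A|\int f},$$
where the minimum is over all $\psi$-majorants. This number is the same for all positions of $f$, and $\psi\le\tilde\psi$ implies $R_\psi\le R_{\tilde\psi}$.

The *Löwner $s$-function* of [IT], for $0\le s<\infty$, corresponds to the profile
$$\psi_s(r)=\sup_{0\le v<1}\Big\{rv+\frac s2\log(1-v^2)\Big\};\tag{1}$$
see [IT, Lemma 6.1]. We write $R_s=R_{\psi_s}$, which is nonincreasing in $s$. For $s=0$ we have $\psi_0(r)=r$, and we obtain the Löwner function of Li, Schütt and Werner [LSW].

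### Previous results

Ivanov and Tsiutsiurupa proved that $L$ is unique for a large class of profiles, including every $\psi_s$. They also proved
$$\|L\|_\infty\le e^d\|f\|_\infty\qquad\text{and}\qquad R_s(f)\le e^d.\tag{2}$$
The first estimate is in their Theorem 1.1. The second is the explicit content of their Theorem 1.5; see the proof of their Theorem 8.1 and their Lemma 6.2.

Later work gave contact-point conditions for Löwner functions [IN] and studied John-type inclusions [I]. To my knowledge, (2) has remained the best available pair of bounds.

Sharp results are known for two neighbouring problems. Barthe [Ba] proved that simplices maximize the outer volume ratio of convex bodies; see also [LYZ]. For the inner integral ratio, defined through the John function, the maximizer was found in [AGJV].

### New results

Let
$$\kappa_d=\frac{e^d\,d!}{d^{d/2}(d+1)^{(d+1)/2}},\qquad E(x)=e^{-(x_1+\dots+x_d)}\mathbf 1_{[0,\infty)^d}(x).$$
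Since $\log(\kappa_d/\kappa_{d-1})=\log d-\frac12\int_{d-1}^{d+1}\log t\,dt>0$, the sequence $\kappa_d$ is increasing. It starts at $\kappa_1=e/2$ and, by Stirling's formula, tends to $\sqrt{2\pi/e}<1.53$.

**Theorem 1.** *Let $d\ge1$ and let $f$ be a proper function on $\mathbb R^d$.*

*(a) $R_0(f)\le\kappa_d$. Equality holds if and only if $f$ is a positive multiple of the indicator of a simplex.*

*(b) For $s\ge1$, $R_s(f)\le1$. Equality holds if and only if $f$ is a position of $E$.*

*(c) For $0<s<1$, $R_s(f)\le\kappa_d^{\,1-s}$.*

*(d) For every profile with $\lim_{r\to\infty}\psi(r)/r=1$, we have $1\le\sup_fR_\psi(f)\le\kappa_d$.*

Rescaling the argument of $\psi$ does not change the set of majorants, so (d) covers all profiles of linear growth. For any other profile, $e^{-|x|}$ has no majorant.

For indicator functions, (a) is Barthe's theorem. For $s=0$, it shows that the largest outer integral ratio $(\int L/\int f)^{1/d}$ is exactly
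$$\big(\kappa_d\,d!\operatorname{vol}B_2^d\big)^{1/d}\sim\sqrt{2\pi d/e},$$
whereas the bound from (2) is asymptotic to $\sqrt{2\pi ed}$. For $0<s<1$ we do not determine the exact constant; it lies in $[1,\kappa_d^{1-s}]$.

**Theorem 2.** *Let $\psi$ be any profile, and let $r_*>0$ be the unique maximizer of $r^de^{-\psi(r)}$. Every Löwner function $L$ of a proper function $f$ satisfies*
$$\|L\|_\infty\le e^{\psi(r_*)}\|f\|_\infty .$$
*Equality holds for the indicator of every convex body. Moreover, $\psi(r_*)\le d$.*

The optimal constant is $e^{d/p}$ for $\psi(r)=r^p$ with $p\ge1$, and $e^d(1+d/s)^{-s/2}$ for $\psi_s$ with $s>0$.

### Method

The main work is Theorem 1(a). Following Ball's cone construction [B], we lift $f$ to a function $e^{-\Phi}$ on $\mathbb R^{d+1}$ with $\Phi$ sublinear. The reverse Brascamp–Lieb inequality controls integrals over all of $\mathbb R^{d+1}$, but $\int f$ is the integral over a single hyperplane. To control it without loss, we use a one-parameter family of Barthe's transport maps and count the crossings of their trajectories with a moving hyperplane (Lemma 6). An inequality for the incomplete gamma function (Lemma 7) then gives the exact constant.

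## 2. Classical tools

We use three standard facts.

- A proper function $e^{-\varphi}$ attains its maximum, and $\varphi(x)\ge c|x|-C$ for some $c,C>0$.
- Two proper functions that agree almost everywhere are equal.
- Marginals of log-concave functions are log-concave (Prékopa's theorem).

*Sublinear* means lower semicontinuous, convex, positively homogeneous and zero at the origin. The value $+\infty$ is allowed.

A *frame* in $\mathbb R^k$ is a finite family $(w_i,\gamma_i)$ of unit vectors and positive weights with $\sum\gamma_iw_i\otimes w_i=I$. Taking traces gives $\sum\gamma_i=k$. We quote two results.

**Ball–Barthe inequality** ([Ba]; see also [LYZ]). For a frame and numbers $t_i>0$,
$$\det\sum\gamma_it_i\,w_i\otimes w_i\ge\prod t_i^{\gamma_i}.\tag{3}$$
Equality implies that $\prod_{i\in J}t_i$ is the same for all sets $J$ that index a basis.

**Simplex inequality** ([Ba]; [LYZ, Theorem 2]). If a frame in $\mathbb R^d$ satisfies $\sum\gamma_iw_i=0$, then
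$$\operatorname{vol}\operatorname{conv}\{w_i\}\ge\frac{(d+1)^{(d+1)/2}}{d^{d/2}\,d!}=\frac{(e/d)^d}{\kappa_d}.\tag{4}$$
Equality holds exactly when the convex hull is a regular simplex inscribed in the unit sphere.

We next recall Barthe's transport map. Let $g_k$ be the standard Gaussian density on $\mathbb R^k$, and let $T(t)=-\log\int_t^\infty g_1$. Then $T>0$, $T'=e^Tg_1>0$ and $T''=T'(T'-t)>0$. Given a frame and numbers $B_i>0$, put
$$T_i=T(\langle w_i,y\rangle),\qquad X(y)=\sum\gamma_iB_iT_i\,w_i.\tag{5}$$
The derivative $DX$ is positive definite, so $X$ is a diffeomorphism of $\mathbb R^k$ onto an open set. By (3) and the frame identity,
$$\det DX(y)\ge g_k(y)\,e^{\sum\gamma_iT_i}\prod B_i^{\gamma_i}.\tag{6}$$

The next three lemmas follow from the arguments of Barthe and of John [J]. We include proofs because we need these particular forms.

**Lemma 3.** *Let $N:\mathbb R^k\to[0,\infty]$ be sublinear, with $N(w_i)\le1$ for all vectors of a frame. Then $\int e^{-N}\ge1$. If equality holds, then $e^{-N}$ is a position of $E$ (in dimension $k$).*

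*Proof.* Merge repeated vectors and take $B_i=1$. Since $N(X)\le\sum\gamma_iT_i$, inequality (6) gives $e^{-N(X)}\det DX\ge g_k$. Integrating proves the inequality.

In the case of equality, (3) is an equality for $t_i=T'(\langle w_i,y\rangle)$ and every $y$. Suppose there are more than $k$ vectors. Then two bases differ by a single exchange of some $w_i$ for some $w_j$, so $T'(\langle w_i,y\rangle)=T'(\langle w_j,y\rangle)$ for all $y$. As $T'$ is injective, $w_i=w_j$, a contradiction.

So the frame has $k$ vectors and is an orthonormal basis. In this basis $e^{-N}\ge E$. The integrals agree, so $e^{-N}=E$. ∎

**Lemma 4.** *Let $K\subset\mathbb R^k\times\mathbb R$ be compact. Suppose that $(I,0)$ maximizes $|\det A|$ among the pairs $(A,b)$ with $|Ax+zb|\le1$ for all $(x,z)\in K$. Then there are points $(u_i,z_i)\in K$ and weights $c_i$ such that $(u_i,c_i)$ is a frame and $\sum c_iz_iu_i=0$.*

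*Proof.* The set $C=\{(u,z)\in K:|u|=1\}$ is compact and nonempty. We must show that $(I/k,0)$ lies in the convex hull of $\{(u\otimes u,zu):(u,z)\in C\}$.

If it does not, strict separation gives a symmetric matrix $H$ and a vector $h$ with $\max_C\langle Hu+zh,u\rangle<\operatorname{tr}H/k$. Subtracting a multiple of $I$ from $H$, we may assume
$$\max_C\langle Hu+zh,u\rangle<0<\operatorname{tr}H .$$
For small $\varepsilon>0$ we then have $|x+\varepsilon(Hx+zh)|\le1$ on $K$. Near $C$ this follows by expanding the square, and elsewhere it follows by compactness. Since $\det(I+\varepsilon H)>1$, this contradicts maximality. ∎

**Lemma 5.** *Let $N:\mathbb R^k\to[0,\infty]$ be sublinear, with $e^{-N}$ proper. There is a matrix $A$ with $|Ax|\le N(x)$ for all $x$ and $|\det A|\int e^{-N}\ge1$. The last inequality is strict unless $e^{-N}$ is a position of $E$.*

*Proof.* Maximize $|\det A|$ subject to $|Ax|\le1$ on the convex body $\{N\le1\}$. After a linear change of variables, $A=I$. Apply Lemma 4 to $\{N\le1\}\times\{0\}$, and then apply Lemma 3. ∎

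## 3. A reverse Brascamp–Lieb inequality for sections

We write points of $\mathbb R^{d+1}$ as $(x,z)\in\mathbb R^d\times\mathbb R$.

**Lemma 6.** *Let $(w_i,\gamma_i)$ be a frame in $\mathbb R^{d+1}$, let $\eta_i$ be the last coordinate of $w_i$, and let $\beta_i>0$. Let $F:\mathbb R^{d+1}\to[0,\infty)$ be a Borel function with*
$$F\Big(\sum t_iw_i\Big)\ge e^{-\sum\beta_it_i}\quad\text{for all }t_i\ge0,$$
*and put $M=\sup_z\int F(x,z)\,dx$. Let $p$ be a positive $C^1$ probability density on $\mathbb R$ that has bounded derivative and tends to $0$ at $\pm\infty$. Define*
$$B_i(\tau)=\frac1{p(\tau)}\int_0^\infty e^{-\beta_it}\,p(\tau+\eta_it)\,dt .$$
*If $p\log p$ and all $p\log B_i$ are integrable, then*
$$\log M\ge1+\int p\log p+\sum\gamma_i\int p\log B_i.\tag{7}$$

*Proof.* **Step 1: a family of transport maps.** The functions $B_i$ are positive and $C^1$. By dominated convergence, $pB_i\to0$ at $\pm\infty$. Integration by parts in $t$ gives
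$$\eta_i(pB_i)'=p\,(\beta_iB_i-1).\tag{8}$$

Let $X(y,\tau)$ be the map (5) with coefficients $B_i(\tau)$. Its last coordinate is $Z(y,\tau)=\sum\gamma_i\eta_iB_i(\tau)T_i$. Write $g=g_{d+1}$. By hypothesis, $F(X)\ge\exp(-\sum\gamma_i\beta_iB_iT_i)$. Together with (6) and (8), this yields
$$F(X)\det D_yX\ \ge\ g(y)\,\exp\Big(-\frac{\partial_\tau(pZ)}p\Big)\prod B_i^{\gamma_i}.\tag{9}$$

**Step 2: a moving hyperplane that every trajectory crosses.** Suppose (7) fails. Then there is a finite $M'>M$ for which the function
$$Q=1+\log p+\sum\gamma_i\log B_i-\log M'$$
satisfies $\int pQ=2\delta>0$. Define a $C^1$ function $\zeta$ by
$$p(\tau)\zeta(\tau)=-\delta+\int_{-\infty}^\tau pQ ,$$
and put $S(y,\tau)=\zeta'(\tau)-\partial_\tau Z(y,\tau)$.

Fix $y$. The function $p\cdot(\zeta-Z)$ tends to $-\delta$ as $\tau\to-\infty$ and to $\delta$ as $\tau\to+\infty$. Taking its first zero, we obtain:
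$$\text{for every $y$ there is $\tau$ with } Z(y,\tau)=\zeta(\tau)\text{ and }S(y,\tau)\ge0.\tag{10}$$

At any point where $Z=\zeta$,
$$S=\frac{\partial_\tau\big(p(\zeta-Z)\big)}p=Q-\frac{\partial_\tau(pZ)}p .$$
At such a point the right side of (9) equals $g(y)M'e^{S-1}/p$. Since $e^{S-1}\ge S$,
$$p(\tau)F(X)\det D_yX\ge M'g(y)\,S\qquad\text{whenever }Z(y,\tau)=\zeta(\tau).\tag{11}$$

**Step 3: counting the crossings.** The map $(y,\tau)\mapsto(X(y,\tau),\tau)$ is injective and has invertible derivative. It is therefore a $C^1$ diffeomorphism onto an open set. Hence
$$\Omega=\{(x,\tau)\in\mathbb R^d\times\mathbb R:\ (x,\zeta(\tau))\in X(\mathbb R^{d+1},\tau)\}$$
is open, and the equation $X(Y(x,\tau),\tau)=(x,\zeta(\tau))$ defines a $C^1$ map $Y:\Omega\to\mathbb R^{d+1}$.

Differentiating this equation shows that the matrix $D_yX\cdot DY$ has columns $e_1,\dots,e_d$ and $\zeta'e_{d+1}-\partial_\tau X$. Thus $\det D_yX\cdot\det DY=S$, and (11) becomes
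$$M'g(Y)\det DY\le p(\tau)F(x,\zeta(\tau))\qquad\text{on }\Omega .$$
By (10), $Y$ maps $\Omega_+=\{\det DY\ge0\}$ onto $\mathbb R^{d+1}$. The area formula now gives
$$1\le\int_{\Omega_+}g(Y)\det DY\le\frac1{M'}\int p(\tau)\int F(x,\zeta(\tau))\,dx\,d\tau\le\frac M{M'}<1,$$
a contradiction. ∎

We will take $p$ to be the density of a multiple of the logarithm of a gamma variable. For integers $n\ge2$, real $a$, and $\xi>0$, put
$$q_n(\xi)=\frac{\xi^{n-1}e^{-\xi}}{(n-1)!},\qquad \ell_n=\int_0^\infty q_n(\xi)\log\xi\,d\xi,\qquad V_a(\xi)=\int_0^\infty\Big(1+\frac t\xi\Big)^{-a}e^{-t}\,dt .$$

**Lemma 7.** *For $n\ge2$ and $a>1-n$,*
$$\int_0^\infty q_n\log V_a\ \ge\ -\frac12\log\frac{(n-1+a)^2+n-1}{n(n-1)},\tag{12}$$
*with strict inequality if $a\ne0$. Also $\ell_n>\frac12\log\big(n(n-1)\big)$.*

*Proof.* Fix $a$ and write $V=V_a$. Denote the left side of (12) by $J_n$ and the right side by $-C_n$. We show that $J_n+C_n$ decreases to $0$ as $n\to\infty$.

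Choose an integer $k\ge|a|$. The binomial theorem gives $V\le(1+k/\xi)^k$, and Jensen's inequality gives $\log V\ge-k/\xi$. Thus $|\log V|\le k^2/\xi$, and so $|J_n|\le k^2/(n-1)$. Since also $C_n\to0$, we have $J_n+C_n\to0$.

Put $\rho=n+a>1$, $W=\rho^2+n$, and
$$h(\xi)=\frac{V(\xi)}\xi=\int_0^\infty(1+v)^{-a}e^{-\xi v}\,dv .$$
From $V=e^\xi\xi^a\int_\xi^\infty t^{-a}e^{-t}dt$ we get $(\log V)'=1+a/\xi-1/V$. Also $q_{n+1}=\xi q_n/n$ and $q_{n+1}'=q_n-q_{n+1}$. We integrate by parts; the boundary terms vanish by the bound on $\log V$. This gives
$$J_n-J_{n+1}=-\int q_{n+1}(\log V)'=\frac1n\Big(\int\frac{q_n}h-\rho\Big).\tag{13}$$

We estimate $\int q_n/h$ with a linear test function, as in the Hammersley–Chapman–Robbins inequality. By Fubini's theorem,
$$\int q_nh=\frac1{\rho-1},\qquad\int q_nh\,\xi=\frac n\rho,\qquad\int q_nh\,\xi^2=\frac{n(n+1)}{\rho+1}.$$
Consequently the linear polynomial
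$$P(\xi)=\frac\rho W\big[(\rho-1)(\rho-n)+(\rho+1)\xi\big]$$
satisfies $\int q_nhP=1=\int q_n$ and $\int q_nhP\,\xi=n=\int q_n\xi$. It follows that $\int q_nhP^2=\int q_nP$. The pointwise inequality $1/h\ge2P-hP^2$ now gives
$$\int\frac{q_n}h\ge\int q_nP=\rho+\frac{\rho(n-\rho)}W .$$

Insert this in (13), and use $(\rho-1)^2+n-1=W-2\rho$. The result is
$$(J_n+C_n)-(J_{n+1}+C_{n+1})\ \ge\ \Xi(\rho):=\frac{\rho+1}W-\frac1n+\frac12\log\frac{(W-2\rho)(n+1)}{W(n-1)} .$$
With $n$ fixed and $W=\rho^2+n$, a direct calculation gives
$$\Xi(n)=0,\qquad\Xi'(\rho)=\frac{4\rho(\rho-n)}{W^2(W-2\rho)} .$$
So $\Xi(\rho)\ge0$, with strict inequality when $\rho\ne n$, that is, when $a\ne0$. Summing over $n,n+1,\dots$ proves (12).

For the last assertion, Jensen's inequality gives $\log(n-1)\le\ell_n\le\log n$, so $\ell_n-\frac12\log(n(n-1))\to0$. This sequence is strictly decreasing, because $\ell_{n+1}-\ell_n=\frac1n<\frac12\log\frac{n+1}{n-1}$. Hence it is positive. ∎

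**Proposition 8.** *Let $(u_i,c_i)$ be a frame in $\mathbb R^d$, and let $z_i\ge0$ satisfy $\sum c_iz_iu_i=0$. Let $\Phi:\mathbb R^{d+1}\to[0,\infty]$ be sublinear with $\Phi(u_i,z_i)\le1$ for all $i$. Then*
$$M:=\sup_z\int_{\mathbb R^d}e^{-\Phi(x,z)}\,dx\ge\frac1{\kappa_d}.$$
*The inequality is strict unless the $z_i$ are all equal and positive.*

*Proof.* If all $z_i$ vanish, Lemma 3 applied to $\Phi(\cdot,0)$ gives $M\ge1>1/\kappa_d$.

Otherwise, rescale the last coordinate so that $\sum c_iz_i^2=1$. This does not change $M$. Put $n=d+1$ and
$$\beta_i=(1+z_i^2)^{-1/2},\qquad w_i=\beta_i(u_i,z_i),\qquad\gamma_i=c_i/\beta_i^2 .$$
Then $(w_i,\gamma_i)$ is a frame in $\mathbb R^n$, and $F=e^{-\Phi}$ satisfies the hypothesis of Lemma 6, with $\eta_i=\beta_iz_i$. Choose
$$p(\tau)=\frac{\xi^ne^{-\xi}}{\sqrt d\;d!},\qquad\text{where }\xi=e^{\tau/\sqrt d}.$$
This density has the required regularity, and $p(\tau)\,d\tau=q_n(\xi)\,d\xi$. Hence
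$$\int p\log p=n\ell_n-n-\log(\sqrt d\;d!).\tag{14}$$

Suppose $z_i>0$, and put $r_i=\sqrt d/z_i$. Then $\sqrt d/\eta_i=\sqrt{r_i^2+d}$, and the substitution $1+v=e^{\eta_it/\sqrt d}$ gives
$$B_i=\sqrt{r_i^2+d}\int_0^\infty(1+v)^{d-r_i}e^{-\xi v}\,dv=\sqrt{r_i^2+d}\;\frac{V_{r_i-d}(\xi)}\xi .$$
In particular $p\log B_i$ is integrable. Lemma 7 with $a=r_i-d$ yields
$$\int p\log B_i\ge\frac12\log(nd)-\ell_n,\tag{15}$$
strictly unless $z_i=1/\sqrt d$. If $z_i=0$, then $B_i\equiv1$, and (15) holds strictly by the last assertion of Lemma 7.

Substitute (14) and (15) in (7). Since $\sum\gamma_i=n$, the terms with $\ell_n$ cancel:
$$\log M\ge-d-\log(\sqrt d\;d!)+\frac n2\log(nd)=-\log\kappa_d .$$
Equality forces $z_i=1/\sqrt d$ for every $i$. ∎

## 4. Proof of Theorem 1

### Normalization

Write $f=e^{-\varphi}$. After translating $f$ and multiplying it by a constant, we may assume
$$\varphi(0)=\min\varphi=:\mu,\qquad\int\varphi f=d\int f .$$
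Put $\Phi(x,z)=z\varphi(x/z)$ for $z>0$ and $\Phi=+\infty$ for $z<0$. At $z=0$, define $\Phi$ by taking the lower semicontinuous hull. Then $\Phi$ is sublinear [R, §8].

Let $G(z)=\int e^{-\Phi(x,z)}dx$. For $z>0$ we have $G(z)=z^d\int f^z$. This function is differentiable and log-concave, and
$$G'(1)=d\int f-\int\varphi f=0.$$
Thus $G\le G(1)$ on $(0,\infty)$. By subadditivity,
$$\Phi(x,z+t)\le\Phi(x,z)+t\mu,\qquad\text{and so}\qquad G(z+t)\ge e^{-t\mu}G(z)\qquad(z,t\ge0).\tag{16}$$
Taking $z=0$ and letting $t\to0$ shows that $G(0)\le G(1)$. Therefore
$$\sup_{z\in\mathbb R}G(z)=G(1)=\int f.\tag{17}$$
Taking $z=1$ in (16) shows that $\mu\ge0$, which is a well-known entropy bound. Hence $\Phi\ge0$.

*The case $\mu=0$.* For $z\ge1$, (16) gives $e^{-\Phi(\cdot,z)}\ge f$, and (17) then forces $e^{-\Phi(\cdot,z)}=f$. So $\varphi$ is sublinear. By Lemma 5,
$$R_s(f)\le R_0(f)\le1<\kappa_d ,$$
and $R_0(f)<1$ unless $f$ is a position of $E$. This proves the upper bounds in (a) and (b), and the necessity of their equality conditions, in this case.

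In the next two subsections we assume $\mu>0$. Then $\varphi(x)\ge c(1+|x|)$ for some $c>0$. Consequently $K=\{\Phi\le1\}$ is a convex body in $\mathbb R^{d+1}$, and $G(z)\to0$ as $z\to\infty$.

### The upper bound in (a)

Choose $(A,b)$ maximizing $|\det A|$ subject to $|Ax+zb|\le1$ on $K$. The maximum exists and is positive because $K$ is a convex body.

Make the change of variables $x\mapsto Ax+b$ in $f$. It acts on $\Phi$ through $(x,z)\mapsto(Ax+zb,z)$ and preserves (17). So we may assume $(A,b)=(I,0)$. By homogeneity, $|x|\le\Phi(x,z)$. In particular $f\le e^{-|x|}$, and hence $R_0(f)\le1/\int f$.

Lemma 4 supplies points $(u_i,z_i)\in K$ and weights $c_i$ to which Proposition 8 applies. By (17), $\int f\ge1/\kappa_d$. Thus $R_0(f)\le\kappa_d$.

Suppose $R_0(f)=\kappa_d$. Then $\sup G=1/\kappa_d$, so by Proposition 8 all $z_i$ equal some $z_*>0$. In particular $\sum c_iu_i=0$. Let $\Pi=\operatorname{conv}\{u_i\}$. Sublinearity gives
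$$e^{-\Phi(\cdot,\,dz_*)}\ge e^{-d}\,\mathbf 1_{d\Pi}.$$
The left side has integral at most $1/\kappa_d$. By (4), the right side has integral at least $1/\kappa_d$. Hence the two functions are equal and $\Pi$ is a simplex. It follows that $\varphi$ is constant on a simplex and infinite outside it.

### The upper bound in (b)

The function $N(x,z)=\Phi(x,z)+z$ is nonnegative and sublinear. By (17), and since $G(z)\to0$,
$$0<\int_{\mathbb R^{d+1}}e^{-N}=\int_0^\infty G(z)e^{-z}\,dz<\int f .$$
Apply Lemma 5 to $N$. Multiplying the resulting matrix on the left by an orthogonal matrix, we may make it upper triangular with positive diagonal. We obtain $A\in GL(d)$, $b\in\mathbb R^d$ and $t>0$ such that
$$\sqrt{|Ax+zb|^2+t^2z^2}\le N(x,z),\qquad t\,|\det A|\int f>1 .$$

For $r\ge0$ and $0\le v<1$, the Cauchy–Schwarz inequality and the bound $y\ge1+\log y$ give
$$\sqrt{r^2+t^2}\ge rv+t\sqrt{1-v^2}\ge rv+\tfrac12\log(1-v^2)+1+\log t .$$
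By (1), $\sqrt{r^2+t^2}\ge\psi_1(r)+1+\log t$. Setting $z=1$, we obtain
$$f(x)\le t^{-1}e^{-\psi_1(|Ax+b|)} .$$
Hence $R_s(f)\le R_1(f)<1$ for all $s\ge1$.

### Extremizers

Let $\Delta$ be a regular simplex with vertices $v_0,\dots,v_d$ on the unit sphere. If $\mathbf 1_\Delta\le e^{r-|Ax+b|}$, then $r>0$ and
$$r^2\ge\frac1{d+1}\sum_j|Av_j+b|^2=\frac{\operatorname{tr}A^{\mathsf T}A}d+|b|^2\ge|\det A|^{2/d}.$$
So $e^r/|\det A|\ge e^rr^{-d}\ge(e/d)^d$. Since $\operatorname{vol}\Delta=(e/d)^d/\kappa_d$, we get $R_0(\mathbf 1_\Delta)\ge\kappa_d$. This completes (a).

Now let $\psi$ be a profile with $\psi(r)/r\to1$; every $\psi_s$ is of this kind. Suppose $E\le\alpha e^{-\psi(|Ax+b|)}$. Evaluating at $0$ gives $\alpha\ge1$. Evaluating at $te_j$ and letting $t\to\infty$ gives $|Ae_j|\le1$. By Hadamard's inequality $|\det A|\le1$, so $R_\psi(E)\ge1$. This completes (b) and proves the lower bound in (d).

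Convexity gives $\psi(r)\le r$, so $R_\psi\le R_0\le\kappa_d$. This completes (d).

### Proof of (c)

We interpolate as in [IT, Lemma 3.2]. For $j=0,1$, let $\alpha_je^{-\psi_j(|A_jx+b_j|)}$ be the Löwner $j$-function of $f$. By polar decomposition we may take $A_j$ positive definite. Put
$$A=(1-s)A_0+sA_1,\qquad b=(1-s)b_0+sb_1,\qquad\alpha=\alpha_0^{1-s}\alpha_1^s .$$
Formula (1) gives $\psi_s((1-s)r_0+sr_1)\le(1-s)r_0+s\psi_1(r_1)$ for all $r_0,r_1\ge0$. With the triangle inequality, this implies
$$f=f^{1-s}f^s\le\alpha e^{-\psi_s(|Ax+b|)}.$$
Since $\det A\ge(\det A_0)^{1-s}(\det A_1)^s$, we conclude that
$$R_s(f)\le R_0(f)^{1-s}R_1(f)^s\le\kappa_d^{1-s}.\qquad∎$$

## 5. Proof of Theorem 2

The function $d\log r-\psi(r)$ is upper semicontinuous, strictly concave where finite, and tends to $-\infty$ at $0$ and at $\infty$. So $r_*$ exists and is unique. For $0<\theta<1$, convexity and maximality give
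$$(1-\theta)\psi(r_*)\le\psi(r_*)-\psi(\theta r_*)\le-d\log\theta .$$
Letting $\theta\to1$ shows that $\psi(r_*)\le d$.

Pass to a position in which $L=e^{-\psi(|x|)}$, and write $\|f\|_\infty=e^{-H}$. Then
$$-\log f(x)\ge\max\{H,\psi(|x|)\}.$$
Suppose, for a contradiction, that $H>\psi(r_*)$.

If $\psi=\infty$ on $(r_*,\infty)$, then $e^{\psi(r_*)-H}L$ is a majorant with smaller integral, which is impossible.

Otherwise $\psi$ is continuous at $r_*$, and we can choose $r_1>r_*$ with $\psi(r_1)\le H$. Put $\theta=r_*/r_1$ and $c=\psi(r_1)-\psi(r_*)$.

- For $r\le r_1$, we have $\psi(\theta r)+c\le\psi(r_1)\le H$.
- For $r\ge r_1$, the interval $[\theta r,r]$ is at least as long as $[r_*,r_1]$, and $\theta r\ge r_*$. Since $\psi$ is convex and nondecreasing, $\psi(\theta r)+c\le\psi(r)$.

Thus $e^{-c-\psi(\theta|x|)}$ is a majorant of $f$. Its integral is
$$\lambda_\psi\,\frac{r_1^de^{-\psi(r_1)}}{r_*^de^{-\psi(r_*)}}<\lambda_\psi ,$$
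which is again impossible. Hence $H\le\psi(r_*)$, as claimed.

Finally, let $\alpha e^{-\psi(|Ax+b|)}$ be a Löwner function of the indicator of a convex body $K$, and put $r=\max_K|Ax+b|$. Minimality gives $\alpha=e^{\psi(r)}$. Replacing $(A,b)$ by $(tA,tb)$ and $\alpha$ by $e^{\psi(tr)}$ gives a majorant whenever $\psi(tr)<\infty$. Its integral is proportional to $e^{\psi(tr)}t^{-d}$, and this must be minimal at $t=1$. So $r=r_*$ and $\alpha=e^{\psi(r_*)}$. ∎

**Remark.** For $\psi_s$ with $s>0$, the maximizer $v$ in (1) satisfies $v=\psi_s'(r)$ and $r=sv/(1-v^2)$. The condition $r_*v=d$ gives $v^2=d/(d+s)$. Therefore $\psi_s(r_*)=d-\frac s2\log(1+d/s)$, as stated in the introduction. The computation for $\Delta$ in Section 4 then gives
$$R_s(\mathbf 1_\Delta)=\kappa_d\Big(\frac d{d+s}\Big)^{d/2}\Big(\frac s{d+s}\Big)^{s/2},$$
which exceeds $1$ for small $s$. So Theorem 1(b) cannot be extended to all $s>0$.
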